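\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=0.9in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\newtheorem{case}{Case}
\numberwithin{case}{thm}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hh}{\widehat{H}}

\begin{document}

\title{A clique version of the Chv\'atal--Hanson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_t(D,M)$ be the largest number of $t$-cliques in a graph with maximum degree at most $D$ and matching number at most $M$. Chv\'atal and Hanson determined $F_2(D,M)$. For $t\ge3$, a formula was known when $D\ge 2M-1$, and when $D$ is even and $D/2$ divides $M$. We weight $(t-1)$-cliques by the spare degree at their vertices and prove a sharp inequality involving the sum of the weights. As a consequence we determine $F_t(D,M)$ for every $t\ge3$, every even $D$, and every $M$. For odd $D$ we find the exact rate of growth in $M$, and the exact value when $(D+1)/2$ divides $M$.
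\end{abstract}

\section{Introduction}

A bound on the maximum degree does not limit the size of a graph, and neither does a bound on the matching number, but the two bounds together do. Writing $\cN(K_t,G)$ for the number of $t$-cliques of $G$, we may therefore define
\[ F_t(D,M)=\max\{\cN(K_t,G):\Delta(G)\le D\text{ and }\nu(G)\le M\} \]
without restricting the number of vertices. Extending work of Abbott, Hanson, and Sauer~\cite{AHS72} on sunflowers, Chv\'atal and Hanson found this maximum for edges. A second proof was given by Balachandran and Khare~\cite{BK09}.

\begin{thm*}[Chv\'atal and Hanson~\cite{CH76}]
For all $D,M\ge1$,
\[ F_2(D,M)=DM+\floor*{\frac D2}\floor*{\frac{M}{\ceil{D/2}}}. \]
\end{thm*}

Counting larger cliques is a generalized Tur\'an problem in the sense of Alon and Shikhelman~\cite{AS16}, and each of the two restrictions is well understood separately. Among $n$-vertex graphs of bounded matching number, Wang~\cite{W20} showed that a complete graph or a complete split graph has the most $t$-cliques, as Erd\H{o}s and Gallai~\cite{EG59} had shown for edges. Among $n$-vertex graphs of bounded degree, a disjoint union of complete graphs is best. This was conjectured by Gan, Loh, and Sudakov~\cite{GLS15} and proved by Chase~\cite{C20}, and Chao and Dong~\cite{CD22} later found a short proof.

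Recently, Adak~\cite{A26} studied the two restrictions together. He determined $F_t(D,M)$ for $D\ge2M-1$. For larger $M$ he proved the following bounds.

\begin{thm*}[Adak~\cite{A26}]
Let $D$ be even and $3\le t\le D+1$, and write $M=aD/2+q$ with $0\le q<D/2$. Then
\[ \max\left\{\binom{2q+1}{t},\ \binom qt+(D+1-q)\binom q{t-1}\right\}\le F_t(D,M)-a\binom{D+1}t\le q\cdot\frac{D\binom{D-1}{t-2}-\binom{D-2}{t-3}}{\binom t2}. \]
\end{thm*}

The bounds agree when $q=0$. Otherwise they can be far apart: for fixed $t$ and large $q$, the left side has order $q^{t-1}D$ and the right side has order $qD^{t-1}$. Adak also showed that, for each fixed even $D$ and fixed $t$, the problem reduces to finitely many values of $M$.

In this article we settle the problem for even $D$ by proving that the lower bound is always exact (Theorem~\ref{thm:even}). For odd $D$ we prove that $F_t(D,M)\le\frac{2M}{D+1}\binom{D+1}t$ (Theorem~\ref{thm:odd}). This improves the leading constant of the bound in~\cite{A26} to the correct one, and it is an equality whenever $(D+1)/2$ divides $M$. We do not determine the exact value in the remaining cases with $D$ odd.

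Our approach for even $D$ is to replace the matching number by local data. We delete one vertex from each odd component of a Tutte--Berge decomposition, and we record at each remaining vertex only how many neighbors it lost. The deleted cliques are then accounted for by weights on $(t-1)$-cliques, and the matching number becomes a sum of vertex costs. The resulting weighted problem has no parity conditions, so it is suited to the method of Chao and Dong, in which one removes a closed neighborhood and applies induction.

Section~\ref{sec:prelim} collects notation and some estimates for binomial coefficients. In Section~\ref{sec:weights} we prove the weighted inequality, for triangles in Section~\ref{subsec:triangles} and for larger cliques in Section~\ref{subsec:larger}, and we deduce the formula for even $D$ in Section~\ref{subsec:matching}. Odd $D$ is treated in Section~\ref{sec:odd}. Section~\ref{sec:open} contains some open problems.

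\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All graphs are finite and simple. We write $N[v]$ for the closed neighborhood of $v$, $\nu(G)$ for the matching number of $G$, and $\cK^t(G)$ for the family of vertex sets of $t$-cliques of $G$. We take $\binom xy=0$ for integers $y>x\ge0$, and we often use the identity $\binom x{y-1}=\frac{y}{x-y+1}\binom xy$ for $x\ge y\ge1$. Throughout, $t\ge3$ and
\[ K=\binom{D+1}t. \]

We rely on two known theorems.

\begin{thm}[Tutte--Berge formula~\cite{B58,T47}]\label{thm:TB}
Every graph $G$ has a set $S$ of vertices such that every component $C$ of $G-S$ has odd order and
\[ \nu(G)=|S|+\sum_C\frac{|V(C)|-1}2. \]
\end{thm}

The usual statement is that $\nu(G)$ is the minimum of $|S|+\sum_C\floor{|V(C)|/2}$. Moving a vertex of an even component into $S$ does not increase this sum, so a largest minimizing set $S$ is as required. The second theorem is needed only in Section~\ref{sec:odd}.

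\begin{thm}[Chase~\cite{C20}]\label{thm:chase}
A graph with maximum degree at most $D$ on $\ell(D+1)+c$ vertices, where $0\le c\le D$, has at most $\ell\binom{D+1}3+\binom c3$ triangles.
\end{thm}

\subsection{Complete graphs and complete split graphs}\label{subsec:binom}

In this subsection and in Section~\ref{sec:weights}, $D$ is a positive even integer. For $0\le j\le D/2$, the complete split graph $K_j\vee\overline{K_{D+1-j}}$ has
\[ b(j)=\binom jt+(D+1-j)\binom j{t-1}=\binom{j+1}t+(D-j)\binom j{t-1} \]
cliques of size $t$. For $j\ge1$, Pascal's identity gives
\[ \delta(j):=b(j)-b(j-1)=(D+1-j)\binom{j-1}{t-2}. \]
For integers $0\le i\le D$, define
\[ \kappa(i)=\binom{i+1}t,\qquad \beta(i)=\frac{b(\floor{i/2})+b(\ceil{i/2})}2,\qquad g(i)=\max\{\kappa(i),\beta(i)\}. \]
Note that $g(D)=\kappa(D)=K$. We extend $\kappa$ and $g$ to all nonnegative integers by setting
\[ \kappa^*(aD+r)=aK+\kappa(r)\quad\text{and}\quad g^*(aD+r)=aK+g(r)\qquad(a\ge0,\ 0\le r\le D). \]

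\begin{obs}\label{obs:convex}
The sequences $\kappa$, $\beta$, and $g$ are convex and nondecreasing, and they vanish at $0$. The functions $\kappa^*$ and $g^*$ are nondecreasing and superadditive.
\end{obs}

\begin{proof}
If $\delta(j)>0$ and $j<D/2$, then $j\ge2$ and
\[ \frac{\delta(j+1)}{\delta(j)}\ge\frac{(D-j)j}{(D+1-j)(j-1)}\ge1. \]
Thus $b$ is convex, and the first assertion follows. By convexity, $g(r)+g(r')$ is at most $g(r+r')$ if $r+r'\le D$, and at most $K+g(r+r'-D)$ otherwise. The same holds for $\kappa$.
\end{proof}

The next three lemmas are used in Section~\ref{subsec:larger}. The first says that complete graphs win once $i$ is about $D/2$.

\begin{lem}\label{lem:threshold}
If $t\ge4$ and $D/2-2\le i\le D$, then $\beta(i)\le\kappa(i)$.
\end{lem}

\begin{proof}
Let $j=\floor{i/2}$, so that $D\le4j+6$. We first show that $b(j)\le\kappa(2j)$. We may assume $j\ge t-1$, as otherwise $b(j)=0$. Since $t\ge4$,
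\[ \binom j{t-2}\ge\frac3{j-2}\binom j{t-1}\quad\text{and}\quad\binom j{t-3}\ge\frac2{j-1}\binom j{t-2}. \]
Therefore
\[ \binom{j+1}2\binom j{t-2}+\binom{j+1}3\binom j{t-3}\ge\frac52\cdot\frac{j(j+1)}{j-2}\binom j{t-1}\ge\frac52(j+3)\binom j{t-1}\ge(D-2j)\binom j{t-1}. \]
Adding $\binom jt+(j+1)\binom j{t-1}$ and using Vandermonde's identity gives $\binom{2j+1}t\ge b(j)$.

If $i=2j+1$, it remains to show that $\delta(j+1)/2\le\kappa(2j+1)-\kappa(2j)=\binom{2j+1}{t-1}$. We may assume $j\ge t-2$, and then
\[ \binom{2j+1}{t-1}\ge(j+1)\binom j{t-2}+\binom{j+1}2\binom j{t-3}\ge(2j+3)\binom j{t-2}\ge\frac{D-j}2\binom j{t-2}.\qedhere \]
\end{proof}

The second lemma is essentially the convexity step in Adak's solution for $D\ge2M$~\cite{A26}.

\begin{lem}\label{lem:mixed}
If $0\le2s\le r<D$, then $\binom{r-s+1}t+(D-r+s)\binom s{t-1}\le g(r)$.
\end{lem}

\begin{proof}
The left side is convex in $s$, since its second term is a product of nonnegative, nondecreasing, convex sequences. At $s=0$ it equals $\kappa(r)$. At $s=j=\floor{r/2}$ it equals $b(j)$ if $r$ is even. If $r$ is odd, it equals $b(j)+\binom j{t-2}\le b(j)+\delta(j+1)/2=\beta(r)$.
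\end{proof}

The third lemma bounds the growth of $g$ from below.

\begin{lem}\label{lem:growth}
Let $t\ge4$, $s\ge t-1$, $c\ge1$, and $r=2s+c\le D$. Then $I=g(r)-g(r-2)$ satisfies
\begin{equation}\label{eq:growth}
I\ge\frac43\binom r{t-1}\qquad\text{and}\qquad I\ge\frac{s+c}s\,(D+1-s-c)\binom{s-1}{t-2}.
\end{equation}
\end{lem}

\begin{proof}
Put $\gamma=\binom{s-1}{t-2}$ and $R=D+1-s-c$. Since $\binom{s-1}{t-3}\ge2\gamma/s$, every $j\ge s$ satisfies
\begin{equation}\label{eq:tangent}
\binom{j-1}{t-2}\ge\gamma+(j-s)\binom{s-1}{t-3}\ge\frac{2j-s}s\,\gamma.
\end{equation}

\begin{case}
$\kappa(r-2)\ge\beta(r-2)$.
\end{case}

Here $I\ge\kappa(r)-\kappa(r-2)=\binom r{t-1}+\binom{r-1}{t-1}$. As $r\ge2t-1$, this is at least $\frac32\binom r{t-1}$, which proves the first bound. Also
\[ I\ge2\binom{r-1}{t-1}=\frac{2t}{r-t}\,\kappa(r-2)\ge\frac{2t}{r-t}\,\beta(r-2), \]
and $b(j)\ge R\binom j{t-1}$ for $j\le s+c$. If $c=1$, then
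\[ 2\beta(r-2)\ge R\left(\binom{s-1}{t-1}+\binom s{t-1}\right)=\frac{r-t}{t-1}\,R\gamma, \]
so $I\ge\frac t{t-1}R\gamma\ge\frac{s+1}sR\gamma$.

Suppose $c\ge2$, and let $x=s+c-2$. By \eqref{eq:tangent}, $b(j)\ge\frac{j(2j-s)}{(t-1)s}R\gamma$ for $s\le j\le s+c$. This lower bound is convex in $j$, so $\beta(r-2)$ is at least its value at $j=(r-2)/2$. Since $t-1\le x$ and $r-t\le2x$, we obtain
\[ I\ge\frac t{t-1}\cdot\frac{r-2}{r-t}\cdot\frac xs\,R\gamma\ge\left(1+\frac1x\right)^2\frac xs\,R\gamma\ge\frac{s+c}s\,R\gamma. \]

\begin{case}
$\kappa(r-2)<\beta(r-2)$.
\end{case}

Here
\[ I\ge\beta(r)-\beta(r-2)=\frac{\delta(\floor{r/2})+\delta(\ceil{r/2})}2. \]
Let $j\in\{\floor{r/2},\ceil{r/2}\}$. Then $s\le j\le s+c$, so \eqref{eq:tangent} gives $\delta(j)\ge\frac{2j-s}sR\gamma$. Averaging proves the second bound.

By Lemma~\ref{lem:threshold} we have $r<D/2$, so $j\le(r+1)/2\le D/4$. Hence
\[ b(j)=\frac{j\,\delta(j)}{t-1}\left(1+\frac{j-t+1}{t(D+1-j)}\right)\le\frac{3t+1}{3t(t-1)}\,j\,\delta(j)\le\frac{3(r+1)}{4t}\,\delta(j), \]
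where the last step uses $t\ge4$. Averaging gives $\beta(r-2)\le(1-\eta)\beta(r)$ with $\eta=\frac{4t}{3(r+1)}$. As $\beta(r-2)>0$, we have $\eta<1$, and so $g(r-2)\le(1-\eta)g(r)$. Thus $I\ge\eta\,\kappa(r)=\frac43\binom r{t-1}$.
\end{proof}

\section{Weighting by Spare Degree}\label{sec:weights}

In this section we prove a weighted inequality in which matchings do not appear. We then show that it determines $F_t(D,M)$ for even $D$.

\begin{defn}
A \emph{padded graph} is a graph $H$ together with a function $p:V(H)\to\{0,1,2,\dots\}$ such that $d_H(v)+p(v)\le D$ for every vertex $v$. A vertex $v$ is \emph{light} if $p(v)\le1$ and \emph{heavy} otherwise. The \emph{cost} of a set of vertices is its number of light vertices plus twice its number of heavy vertices, and the cost of $(H,p)$ is the cost of $V(H)$. The \emph{value} of $(H,p)$ is
\[ W(H,p)=\cN(K_t,H)+\sum_{T\in\cK^{t-1}(H)}\min_{v\in T}p(v). \]
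\end{defn}

\begin{thm}\label{thm:weighted}
Let $t\ge3$ and let $D$ be a positive even integer. Every padded graph $(H,p)$ of cost at most $2M$ satisfies $W(H,p)\le g^*(2M)$.
\end{thm}

The proof occupies the next three subsections. Adding isolated light vertices changes the cost but not the value, so we may assume that the cost is exactly $2M$.

\subsection{Removing a closed neighborhood}

Given a padded graph $(H,p)$, form a graph $\Hh$ by adding pairwise nonadjacent vertices $z_1,\dots,z_D$ and joining $z_l$ to $v\in V(H)$ whenever $p(v)\ge l$. Then $W(H,p)=\cN(K_t,\Hh)$, and every vertex of $H$ has degree at most $D$ in $\Hh$. We use $N[v]$ only for the closed neighborhood in $H$. Let $L(v)$ be the number of $t$-cliques of $\Hh$ that meet $N[v]$. This is the value lost when $N[v]$ is deleted.

We compare $L$ with an \emph{allowance} $A$. For a light vertex $u$, let
\[ A(u)=\kappa(\min\{|N[u]|,D\}). \]
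For a heavy vertex $u$, suppose that $N[u]$ has $s$ heavy vertices (including $u$) and $w$ light vertices, and let $e=D-s-w$. Note that $e\ge p(u)-1$. Consider the set
\[ \Omega=N[u]\cup\{z_1,\dots,z_{e+1}\}, \]
which has $D+1$ elements and contains the closed neighborhood of $u$ in $\Hh$. Call $z_2,\dots,z_{e+1}$ the \emph{extra} vertices. A $t$-subset of $\Omega$ is \emph{allowed} if
\begin{itemize}
\item it contains no extra vertex, or
\item it consists of one extra vertex and $t-1$ heavy vertices, or
\item it consists of one extra vertex, one light vertex, and $t-2$ heavy vertices other than $u$.
\end{itemize}
Let $A(u)$ be the number of allowed sets, so that
\[ A(u)=\binom{s+w+1}t+e\binom s{t-1}+ew\binom{s-1}{t-2}\le K. \]

The following lemma adapts~\cite[Lemma~2]{CD22}. The difference is that the vertices $z_l$ are neither removed nor given an allowance.

\begin{lem}\label{lem:removal}
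Suppose that $t\ge4$, or that $t=3$ and every vertex of $H$ is light. Then
\[ \sum_{v\in V(H)}L(v)\le\sum_{u\in V(H)}A(u). \]
\end{lem}

\begin{proof}
The left side counts the pairs $(v,T)$ with $v\in V(H)$, $T\in\cK^t(\Hh)$, and $T\cap N[v]\ne\emptyset$. We map these injectively to pairs $(u,R)$, where $u\in V(H)$ and $R$ is a $t$-subset of the closed neighborhood of $u$ in $\Hh$.

If $v\in T$, we map $(v,T)$ to itself. We group the other pairs according to the $(t+1)$-set $Y=T\cup\{v\}$. Fix $Y$. Let $P$ be the set of vertices $v$ that occur in its pairs, and let $U$ be the set of vertices of $Y\cap V(H)$ that are adjacent to all other vertices of $Y$. If $|P|\le|U|$, we map the pairs of $Y$ to distinct pairs $(u,Y\setminus\{u\})$ with $u\in U$.

If $Y$ is a clique, then $P\subseteq Y\cap V(H)=U$. If $P=\{v\}$, then any vertex of $T\cap N[v]$ lies in $U$. The only other possibility is that $P=\{v,v'\}$ and $vv'$ is the unique nonadjacent pair in $Y$. The other $t-1$ vertices of $Y$ include at most one $z_l$, so $|U|\ge t-2$. Thus $|P|\le|U|$ unless $t=3$ and $Y=\{v,v',u,z_l\}$. In that situation $l=1$, because $u$ is light, and we map the two pairs to $(u,\{v,v',z_1\})$ and $(u,\{u,v,v'\})$. The second of these is not otherwise used, since its set contains $u$ and is not a clique. So the map is injective.

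A light vertex $u$ has at most $\min\{|N[u]|,D\}+1$ vertices in its closed neighborhood in $\Hh$, so it occurs in at most $A(u)$ images. Now let $(u,R)$ be an image with $u$ heavy. Either $R$ is a clique, or $u\notin R$ and $R\setminus\{v\}$ is a clique for some $v\in V(H)$. In both cases $R$ contains at most one $z_l$. Since the neighbors of an extra vertex are heavy, $R$ is allowed.
\end{proof}

\begin{cor}\label{cor:light}
If $H$ has $n$ vertices and all of them are light, then $W(H,p)\le\kappa^*(n)$.
\end{cor}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Lemma~\ref{lem:removal}, some vertex $v$ has $L(v)\le A(v)\le\kappa^*(|N[v]|)$. Delete $N[v]$, and apply the inductive hypothesis and the superadditivity of $\kappa^*$.
\end{proof}

\subsection{Triangles}\label{subsec:triangles}

For triangles we make every vertex light and estimate the resulting loss.

\begin{thm}\label{thm:triangles}
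If $t=3$, then every padded graph of cost $2M$ has value at most $g^*(2M)$.
\end{thm}

\begin{proof}
Write $M=aD/2+q$ with $0\le q<D/2$. Let $h$ be the number of heavy vertices, so that $H$ has $n=aD+2q-h$ vertices, and write $m_v=|N[v]|$. Let $p'=\min\{p,1\}$, $W=W(H,p)$, and $W'=W(H,p')$. Only edges with two heavy ends contribute to $W-W'$. A heavy vertex $u$ has $p(u)-1\le D-m_u$, and it has at most $\min\{m_u,h\}-1$ heavy neighbors. Hence
\begin{equation}\label{eq:extra}
W-W'\le\frac12\sum_{u\text{ heavy}}(D-m_u)(\min\{m_u,h\}-1).
\end{equation}

\begin{case}
$h\le q$.
\end{case}

As $h<D/2$, each term of the sum in \eqref{eq:extra} is at most $(D-h)(h-1)$. By Corollary~\ref{cor:light}, $W\le aK+\phi(h)$, where
\[ \phi(x)=\binom{2q-x+1}3+(D-x)\binom x2. \]
For $0\le x\le q-2$ we have $\phi(x+2)-2\phi(x+1)+\phi(x)=D+2q-4x-3>0$. Thus $\phi(h)\le\max\{\phi(0),\phi(q)\}=g(2q)$, as required.

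\medskip

For the remaining cases, divide $W'$ among the vertices. Each triangle of $H$ gives $1/3$ to each of its vertices, and each edge $uv$ gives $\frac12\min\{p'(u),p'(v)\}$ to each of its ends. Write the share of $v$ as $(D^2-1-\ell(v))/6$, and let $\Lambda=\sum_v\ell(v)$. Then
\[ 6W'=n(D^2-1)-\Lambda,\qquad\text{and we note that}\qquad 6K=D(D^2-1). \]
If $m_v\le D$, the share of $v$ is at most $\frac13\binom{m_v-1}2+\frac12(m_v-1)=\frac16(m_v^2-1)$, so $\ell(v)\ge D^2-m_v^2$. This applies to every heavy vertex. If $m_v=D+1$, then $p(v)=0$ and the share is at most $\frac13\binom D2$. In either case $\ell(v)\ge0$.

\begin{case}
$h>q$ and $2h\le D+3$.
\end{case}

Let $\theta=3(h-1)/(D+h)$, so that $0\le\theta\le1$. For every $m\ge1$ we have $3(\min\{m,h\}-1)\le\theta(D+m)$. Thus \eqref{eq:extra} gives $6(W-W')\le\theta\Lambda$, and so
\[ 6W\le n(D^2-1)-(1-\theta)\Lambda. \]
If $h\ge2q$, then $n\le aD$ and $W\le aK$. Otherwise let $y=2q-h$, so that $n=aD+y$. Corollary~\ref{cor:light} says that $6W'\le6aK+y(y^2-1)$, or equivalently that $\Lambda\ge y(D^2-y^2)$. Since $y\le h$, it follows that
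\[ 6W-6aK\le y(y^2-1)+\theta y(D^2-y^2)\le y(y^2-1)+3(h-1)y(D-y). \]
Substitute $h=q+x$ and $y=q-x$, where $x\ge1$. The right side then expands to
\[ 6b(q)-x(x-1)(3D-6q+4x+1), \]
which is at most $6b(q)$ because $2q<D$.

\begin{case}
$2h\ge D+4$.
\end{case}

For each heavy vertex $u$,
\[ 3(D-m_u)(m_u-1)-\ell(u)\le(D-m_u)(2m_u-D-3)\le\frac{(D-3)^2}8\le\frac{D^2-1}8. \]
With $r=2q$, inequality \eqref{eq:extra} now gives
\[ 6W\le\left(n+\frac h8\right)(D^2-1)=6aK+6\kappa(r)+r(D^2-r^2)-\frac78h(D^2-1). \]
We have $r(D^2-r^2)\le\frac2{3\sqrt3}D^3<\frac7{16}D^3\le\frac78h(D^2-1)$, so $W\le aK+\kappa(r)$.
\end{proof}

\subsection{Larger cliques}\label{subsec:larger}

For $t\ge4$ we allow odd costs as well, which lets us argue by induction on the cost.

\begin{thm}\label{thm:larger}
If $t\ge4$, then every padded graph of cost $N$ has value at most $g^*(N)$.
\end{thm}

\begin{proof}
Let $(H,p)$ be a counterexample of least cost $N$. Then $N\ge1$, and we write $N=aD+r$ with $1\le r\le D$. For $1\le i\le N$, let $B(i)=g^*(N)-g^*(N-i)$. By minimality, any change to $(H,p)$ that lowers the cost by $i$ lowers the value by more than $B(i)$. In particular, $L(u)>B(i)$ when $N[u]$ has cost $i$. We will show that
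\begin{equation}\label{eq:goal}
A(u)\le B(i)\quad\text{whenever $N[u]$ has cost $i$.}
\end{equation}
Then $L(u)>A(u)$ for every $u$, contradicting Lemma~\ref{lem:removal}.

By superadditivity, $B(i)\ge g^*(i)$. This proves \eqref{eq:goal} when $u$ is light, since $i\ge|N[u]|$. It also proves \eqref{eq:goal} when $i\ge D$, since $A(u)\le K$. So let $u$ be heavy, with $s$, $w$, $e$, and $\Omega$ as above, and assume that $i=2s+w<D$.

Suppose that $0\le d\le s$ and $r\le i-d$. Then
\begin{equation}\label{eq:budget}
B(i)=g(r)+K-g(D-i+r)\ge g(i-d)+K-g(D-d)=g(i-d)+K-\binom{D+1-d}t.
\end{equation}
The inequality holds by convexity of $g$, and the last equality holds by Lemma~\ref{lem:threshold}, as $d<D/2$. Observe that $K-\binom{D+1-d}t$ is the number of $t$-subsets of $\Omega$ that meet a given set $P$ of $d$ vertices.

\begin{case}
$r\le\max\{2s,s+w\}$.
\end{case}

We apply \eqref{eq:budget} with $d=\min\{s,w\}$. It suffices to choose $P$ so that at most $g(i-d)$ allowed sets avoid it. If $w\le s$, let $P$ be the set of light vertices of $N[u]$. The number of allowed sets avoiding $P$ is
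\[ \binom{s+1}t+e\binom s{t-1}\le b(s)\le g(2s)=g(i-d). \]
If $w>s$, let $P$ be the set of heavy vertices of $N[u]$. The number of allowed sets avoiding $P$ is then $\binom{w+1}t\le g(s+w)=g(i-d)$.

\begin{case}
$r>2s$ and $r>s+w$.
\end{case}

Let $c=r-2s\ge1$ and $\gamma=\binom{s-1}{t-2}$. We begin with two claims, each of which uses minimality.

\medskip
\noindent\textbf{Claim 1}: $s\ge t-1$ and $e\ge2s$.
\medskip

Changing $p(u)$ to $1$ lowers the cost by $1$. It affects only the weights of those $(t-1)$-cliques that contain $u$ and consist of heavy vertices, so it lowers the value by at most $e\gamma$. Hence
\[ e\gamma>B(1)=g(r)-g(r-1)\ge0, \]
and in particular $s\ge t-1$. Suppose that $e<2s$. Then $D=e+(s+w)<2r$, so by Lemma~\ref{lem:threshold},
\[ g(r)-g(r-1)=\binom r{t-1}\ge\binom{2s}{t-1}=\frac{2s}{t-1}\binom{2s-1}{t-2}\ge\frac{2s}{t-1}\,2^{t-2}\gamma\ge2s\gamma>e\gamma, \]
which is a contradiction.

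\medskip
\noindent\textbf{Claim 2}: $w>4c/3$.
\medskip

Delete $u$ and increase $p$ by $1$ on each heavy neighbor of $u$. The result is a padded graph of cost $N-2$. The deletion destroys the $t$-cliques of $\Hh$ that contain $u$, but the increase in $p$ compensates for all of those that consist of heavy vertices. The value therefore falls by at most
\[ \binom{s+w}{t-1}-\binom{s-1}{t-1}+e\gamma=\lambda(w),\quad\text{where}\quad\lambda(x)=\binom{s+x}{t-1}-\binom s{t-1}+(D+1-s-x)\gamma. \]
Hence $\lambda(w)>I$, where $I=g(r)-g(r-2)$.

Suppose that $w\le4c/3$, and let $x=\max\{w,c\}$. Then $c\le x\le4c/3$, and $x\le r-s=s+c$. The function $\lambda$ is nondecreasing, so $\lambda(w)\le\lambda(x)$. By convexity of binomial coefficients and then by Lemma~\ref{lem:growth},
\[ \lambda(x)\le\frac x{s+c}\binom r{t-1}+(D+1-s-c)\gamma\le\frac c{s+c}\,I+\frac s{s+c}\,I=I, \]
which is a contradiction.

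\medskip

Now let $d=i-r=w-c$. Claim~2 gives $3d>c$, and $r>s+w$ gives $d<s$. Let $P$ be a set of $d$ light vertices of $N[u]$, so that exactly $c$ light vertices of $N[u]$ lie outside $P$. Since $e\le D-r+s$ and $r<i<D$, Lemma~\ref{lem:mixed} shows that the number of allowed sets avoiding $P$ is
\[ \binom{r-s+1}t+e\binom s{t-1}+ce\gamma\le g(r)+ce\gamma. \]

We recover the excess $ce\gamma$ from the sets that meet $P$. A set with two or more extra vertices is not allowed. Consider the sets made up of one vertex of $P$, two or three extra vertices, and heavy vertices other than $u$. Since $t\ge4$, we have $\binom{s-1}{t-3}\ge\frac2{s-2}\gamma$ and $\binom{s-1}{t-4}\ge\frac1{s-1}\binom{s-1}{t-3}$. The number of these sets is therefore
\begin{align*}
d\left(\binom e2\binom{s-1}{t-3}+\binom e3\binom{s-1}{t-4}\right)
&\ge de\gamma\left(\frac{e-1}{s-2}+\frac{(e-1)(e-2)}{3(s-1)(s-2)}\right)\\
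&\ge de\gamma\left(2+\frac43\right)\ge ce\gamma,
\end{align*}
where the second inequality uses $e\ge2s$. Thus at most $K-\binom{D+1-d}t-ce\gamma$ allowed sets meet $P$. Adding the two estimates and applying \eqref{eq:budget} gives
\[ A(u)\le g(r)+K-\binom{D+1-d}t\le B(i). \]
This proves \eqref{eq:goal}.
\end{proof}

Theorems~\ref{thm:triangles} and~\ref{thm:larger} together prove Theorem~\ref{thm:weighted}.

\subsection{Graphs of bounded matching number}\label{subsec:matching}

We can now show that the construction in Adak's lower bound is optimal.

\begin{thm}\label{thm:even}
Let $t\ge3$, let $D$ be a positive even integer, and let $M\ge0$. Write $M=aD/2+q$ with $0\le q<D/2$. Then
\[ F_t(D,M)=a\binom{D+1}t+\max\left\{\binom{2q+1}t,\ \binom qt+(D+1-q)\binom q{t-1}\right\}. \]
\end{thm}

\begin{proof}
The right side is $g^*(2M)$. It is attained by $a$ disjoint copies of $K_{D+1}$ together with one copy of either $K_{2q+1}$ or $K_q\vee\overline{K_{D+1-q}}$. Both of these graphs have maximum degree at most $D$ and matching number $M$.

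Conversely, suppose that $\Delta(G)\le D$ and $\nu(G)\le M$, and take $S$ as in Theorem~\ref{thm:TB}. Let $Z$ consist of one vertex from each component of $G-S$. Let $H=G-Z$, and let $p(v)$ be the number of neighbors of $v$ in $Z$. Then $(H,p)$ is a padded graph. Every vertex of $H$ outside $S$ is light, so the cost is at most
\[ 2|S|+\sum_C(|V(C)|-1)=2\nu(G)\le2M. \]
The set $Z$ is independent. Thus a $t$-clique of $G$ either lies in $H$ or consists of some $T\in\cK^{t-1}(H)$ and a common neighbor of $T$ in $Z$. There are at most $\min_{v\in T}p(v)$ such common neighbors. By Theorem~\ref{thm:weighted},
\[ \cN(K_t,G)\le W(H,p)\le g^*(2M).\qedhere \]
\end{proof}

\section{Odd Maximum Degree}\label{sec:odd}

A copy of $K_{D+1}$ can be represented by a padded graph of cost $D$. When $D$ is odd its matching number is $(D+1)/2$ rather than $D/2$, so the reduction above loses information. A different argument gives the sharp linear bound.

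\begin{thm}\label{thm:odd}
Let $t\ge3$, let $D\ge3$ be odd, and let $M\ge0$. Then
\[ \floor*{\frac{2M}{D+1}}\binom{D+1}t\le F_t(D,M)\le\frac{2M}{D+1}\binom{D+1}t. \]
\end{thm}

\begin{proof}
Disjoint copies of $K_{D+1}$ give the lower bound. Suppose that $\Delta(G)\le D$ and $\nu(G)\le M$. Each triangle lies in at most $\binom{D-2}{t-3}$ cliques of size $t$, and $\binom{D+1}t\binom t3=\binom{D+1}3\binom{D-2}{t-3}$. It is therefore enough to treat $t=3$, that is, to show that $3\cN(K_3,G)\le D(D-1)M$. From now on $K=\binom{D+1}3$.

Take $S$ as in Theorem~\ref{thm:TB}, and let $C$ be a component of $G-S$ with $n$ vertices. Let $m$ be the number of edges between $C$ and $S$, and let $\tau_j$ be the number of triangles with exactly $j$ vertices in $C$. We claim that
\begin{equation}\label{eq:component}
3\tau_3+3\tau_2+\tau_1\le(D-1)\left(m+\frac{D(n-1)}2\right).
\end{equation}

\begin{case}
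$n\le D$ or $m\ge D$.
\end{case}

Either condition implies that $|E(C)|\le D(n-1)/2$. Every edge lies in at most $D-1$ triangles, so $3\tau_3+3\tau_2+2\tau_1\le(D-1)(|E(C)|+m)$, and \eqref{eq:component} follows.

\medskip

In the other cases, write $n=\ell(D+1)+c$ with $0\le c\le D$. Then $c$ is odd, and the right side of \eqref{eq:component} equals
\[ (D-1)m+3\ell K+(c-1)\binom D2. \]

\begin{case}
$m<D$ and $c=D$.
\end{case}

By Theorem~\ref{thm:chase}, $3\tau_3\le3\ell K+(D-2)\binom D2$. A triangle that meets both $C$ and $S$ is determined by its two edges between them. Hence $3\tau_2+\tau_1\le3\binom m2\le(D-1)m+\binom D2$, and \eqref{eq:component} follows.

\begin{case}
$m<D$ and $c\le D-2$.
\end{case}

Let $X$ be the set of vertices of $C$ that have a neighbor in $S$. Put $x=|X|\le m$, and let $y$ be the number of edges inside $X$. Adding to $C$ a new vertex adjacent to all of $X$ keeps the maximum degree at most $D$. By Theorem~\ref{thm:chase},
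\[ 3(\tau_3+y)\le3\ell K+3\binom{c+1}3\le3\ell K+(c-1)\binom D2. \]
For $v\in X$, let $\sigma_v$ be the number of neighbors of $v$ in $S$, so that $\sum_{v\in X}(\sigma_v-1)=m-x$. An edge $uv$ inside $X$ lies in at most $(\sigma_u+\sigma_v)/2$ triangles that meet $S$. This gives $\tau_2-y\le(x-1)(m-x)/2$. Also $\tau_1\le\sum_{v\in X}\binom{\sigma_v}2\le\binom{m-x+1}2$. Therefore
\[ 3(\tau_2-y)+\tau_1\le\frac{(m-x)(m+2x-2)}2=m(m-1)-\frac{m(m-x)}2-x(x-1)\le(D-1)m. \]
Adding the two displayed bounds proves \eqref{eq:component}.

\medskip

Finally, let $\tau_0$ be the number of triangles inside $S$, and let $m_S$ be the number of edges inside $S$. Counting triangles on these edges gives $3\tau_0+\sum_C\tau_1\le(D-1)m_S$. We add twice this inequality to the sum of \eqref{eq:component} over all components. Since $2m_S+\sum_Cm\le D|S|$, we obtain
\[ 3\cN(K_3,G)\le D(D-1)\left(|S|+\sum_C\frac{|V(C)|-1}2\right)\le D(D-1)M.\qedhere \]
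\end{proof}

\section{Open Problems}\label{sec:open}

For odd $D$ the exact answer cannot have the form in Theorem~\ref{thm:even}, because it may be better to use several copies of $K_D$. For example, when $D=9$ and $M=8$, the graph $2K_9$ has $168$ triangles, while $K_{10}\cup K_7$ has $155$ and $K_{10}\cup(K_3\vee\overline{K_7})$ has $142$. We expect that no other building blocks are needed.

\begin{conj}
For $t\ge3$ and odd $D$, the value $F_t(D,M)$ is attained by a disjoint union of complete graphs and at most one complete split graph.
\end{conj}

Chv\'atal and Hanson also solved their problem for graphs with a prescribed number $n$ of vertices. For cliques and even $D$, Theorem~\ref{thm:even} gives the answer when $n\ge(a+1)(D+1)$. When $n\le a(D+1)+2q+1$, the extremal union of complete graphs in Chase's theorem has matching number at most $M$, so it remains optimal. This leaves fewer than $D$ values of $n$.

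\begin{question}
Let $D$ be even, and let $n=a(D+1)+n'$ with $2q+1<n'\le D$. Among $n$-vertex graphs with maximum degree at most $D$ and matching number at most $aD/2+q$, is the largest number of $t$-cliques
\[ a\binom{D+1}t+\max\left\{\binom{2q+1}t,\ \binom qt+(n'-q)\binom q{t-1}\right\}? \]
\end{question}

\begin{thebibliography}{99}

\bibitem{AHS72}
H.~L. Abbott, D.~Hanson, and N.~Sauer, \emph{Intersection theorems for systems of sets}, J. Combin. Theory Ser. A \textbf{12} (1972), 381--389.

\bibitem{A26}
Rajat Adak, \emph{Clique counts under degree and matching constraints}, arXiv e-prints (2026), arXiv:2611.01259.

\bibitem{AS16}
Noga Alon and Clara Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 146--172.

\bibitem{BK09}
Niranjan Balachandran and Niraj Khare, \emph{Graphs with restricted valency and matching number}, Discrete Math. \textbf{309} (2009), 4176--4180.

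\bibitem{B58}
Claude Berge, \emph{Sur le couplage maximum d'un graphe}, C. R. Acad. Sci. Paris \textbf{247} (1958), 258--259.

\bibitem{CD22}
Ting-Wei Chao and Zichao Dong, \emph{A simple proof of the Gan--Loh--Sudakov conjecture}, Electron. J. Combin. \textbf{29} (2022), no.~3, Paper 3.59.

\bibitem{C20}
Zachary Chase, \emph{The maximum number of triangles in a graph of given maximum degree}, Adv. Comb. (2020), Paper 10.

\bibitem{CH76}
V.~Chv\'atal and D.~Hanson, \emph{Degrees and matchings}, J. Combin. Theory Ser. B \textbf{20} (1976), 128--138.

\bibitem{EG59}
Paul Erd\H{o}s and Tibor Gallai, \emph{On maximal paths and circuits of graphs}, Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 337--356.

\bibitem{GLS15}
Wenying Gan, Po-Shen Loh, and Benny Sudakov, \emph{Maximizing the number of independent sets of a fixed size}, Combin. Probab. Comput. \textbf{24} (2015), 521--527.

\bibitem{T47}
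W.~T. Tutte, \emph{The factorization of linear graphs}, J. London Math. Soc. \textbf{22} (1947), 107--111.

\bibitem{W20}
Jian Wang, \emph{The shifting method and generalized Tur\'an number of matchings}, European J. Combin. \textbf{85} (2020), 103057.

\end{thebibliography}

\end{document}
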